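# A characterization of CR and para-CR chains in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the path geometries formed by the chains of a CR or para-CR structure, in every dimension and signature. In dimension at least five there are two conditions: the curvature has a prescribed algebraic type, and the torsion is a Killing tensor in the velocity variables. In dimension three we strengthen the theorem of Kryński and Makhmali. Their closed 2-form is replaced by a condition along the fibres, and their root-type condition by an open condition. Variationality is never assumed.

## 1. Introduction

Everything is smooth and local. A *(para-)CR structure* on $M^{2n+1}$ is a contact distribution $H$ with an endomorphism $J$, $J^2=\epsilon I$, whose two eigenbundles in $H\otimes\mathbb C$ have rank $n$ and are involutive. The CR case is $\epsilon=-1$ and the para-CR case is $\epsilon=1$. Each direction transverse to $H$ is tangent to a unique canonical curve, called a *chain*.

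A *path geometry* on $M^{m+1}$, $m\ge2$, is a family of unparametrized curves, one for each direction in an open set $Q\subset\mathbb PTM$. In coordinates it is a system $\ddot z=F(t,z,p)$ with $p=\dot z\in\mathbb R^m$. We call it a *chain geometry* if, near each point of $Q$, its paths are chains of a (para-)CR structure.

The fundamental invariants [D, Fe] are the *curvature* and the *torsion*
$$
\mathbf C(u)=\tfrac16\partial_u^3F-\tfrac1{2(m+2)}(\partial_u^2\operatorname{tr}F_p)\,u,\qquad
\mathbf T=\Big(-F_z+\tfrac12\tfrac{D}{dt}F_p-\tfrac14F_p^2\Big)_\circ. \tag{1.1}
$$
Here $\partial_u=u^i\partial/\partial p^i$, $D/dt$ is the total derivative, and $\circ$ denotes the trace-free part.

### Previous results

- Čap and Žádník [CZ] computed the Cartan curvature of chain geometries in all dimensions and recovered $\pm J$ from it. This gives necessary conditions, including condition (1) of Theorem A below.
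- Chains are geodesics of Kropina metrics. This is due to Cheng, Marugame, Matveev and Montgomery [CMMM] in the CR case, and to Ma, Flood, Matveev and Žádník [MFMZ] in the para-CR case.
- Makhmali and Sagerschnig [MS] showed that the orthopath geometry of chains of a partially integrable almost CR structure is variational exactly when the structure is integrable. They asked for a characterization of CR chains among variational orthopath geometries.

To my knowledge, the only characterization so far is that of Kryński and Makhmali [KM], in dimension three. They prove that a three-dimensional path geometry is a chain geometry if and only if:

- **(KM1)** the binary quartic $\det(u,\mathbf C(u))$ has two distinct double roots;
- **(KM2)** a 2-form on $Q$, obtained by reducing the Cartan connection, is closed;
- **(KM3)** after this reduction, $\mathbf T$ does not depend on the fibres of $Q\to M$.

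They point out that (KM3) fails for the chains of non-flat structures in higher dimensions.

### New results

Call $\mathbf C$ **Hermitian** at a point of $Q$ if
$$\mathbf C(u)=g(u,u)\,Ju,$$
where $g$ is a nondegenerate symmetric form, $J$ is $g$-skew, and $J^2=\epsilon I$ with $\epsilon=\pm1$. The quadratic form $g(u,u)$ is the greatest common divisor of the components of $\mathbf C$, so $(g,J)$ is determined up to a common sign. Put
$$\vartheta=|\det g|^{-1/(m+2)},\qquad B=\vartheta\,g(\mathbf T\,\cdot,\cdot).$$

**Theorem A.** *A path geometry of dimension $2n+1\ge5$ is a chain geometry if and only if*

1. *$\mathbf C$ is Hermitian at every point, and*
2. *$B$ is a Killing tensor in the velocities:*
$$B_{ij}=B_{ji},\qquad \partial_{p^i}B_{jk}+\partial_{p^j}B_{ki}+\partial_{p^k}B_{ij}=0.$$

*In that case $\theta=\vartheta\,dt+\vartheta_{p^i}(dz^i-p^idt)$ is a contact form on $M$, and the (para-)CR structure is $(\ker\theta,\pm J)$.*

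A nonzero covector $\theta\in T_x^*M$ gives an affine chart $\{\theta=1\}$ of $\mathbb PT_xM$. In this chart $\mathbf C$ and $\mathbf T$ become functions with values in tensors on $\ker\theta$ (see §2). Formulas (1.1) are the case $\theta=dt$.

**Theorem B.** *A path geometry of dimension three is a chain geometry if and only if*

1. *at every point the quartic $\det(u,\mathbf C(u))$ is nonzero and has at least two distinct complex roots, and*
2. *locally on each fibre of $Q\to M$, there is an affine chart in which both $\mathbf C$ and $\mathbf T$ are constant.*

Both theorems involve only the restrictions of $\mathbf C$ and $\mathbf T$ to individual fibres. The contact condition, the integrability of $J$ and the existence of a Lagrangian are conclusions. In particular, the theorems answer the question of [MS] without its variationality assumption.

**Corollary C.** *A path geometry of dimension at least five with $\mathbf T=0$ and everywhere Hermitian curvature is locally the chain geometry of a flat (para-)CR structure. This is false in dimension three.*

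The proof of sufficiency has two parts. A Schur-type lemma (§4) shows that Hermitian curvature makes the equations polynomial in suitable velocity variables. The homogeneous parts of $\mathbf T$ then determine the equations degree by degree (§5).

## 2. Preliminaries

We shrink $Q$ so that its fibres are connected, and represent directions by vectors $y$ with $dt(y)>0$.

### 2.1. Affine charts

Write the paths as $\ddot x\equiv\Gamma(x,\dot x)$ modulo $\dot x$, with $\Gamma$ homogeneous of degree two in $\dot x$. Then $\mathbf C_y$ is the trace-free part of the cubic map $u\mapsto\frac16\partial_u^3\Gamma(y)$ of $T_xM/\mathbb Ry$. It is homogeneous of degree $-1$ in $y$.

Along a parametrized path $\gamma$, choose a frame of $\gamma^*TM/\mathbb R\dot\gamma$. Infinitesimal variations through paths, modulo $\dot\gamma$, are the solutions of a linear system $\ddot Y+P_1\dot Y+P_0Y=0$. Set
$$\Phi=P_0-\tfrac12\dot P_1-\tfrac14P_1^2.\tag{2.1}$$
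A change of frame conjugates $\Phi$. A reparametrization multiplies it by the square of the speed factor and adds a scalar matrix. The torsion is $\mathbf T_{\dot\gamma}=\Phi_\circ$, an endomorphism of $T_xM/\mathbb R\dot\gamma$ that is homogeneous of degree $2$ in $\dot\gamma$.

In the chart $\{\theta=1\}$ we identify every $T_xM/\mathbb Ry$ with $V=\ker\theta$. Let $\theta(y_0)=1$, and let $\tilde\theta=\theta-\alpha$ with $\alpha(y_0)=0$. For a tensor $\Psi$ homogeneous of degree $d$, the derivatives at $y_0$ in the two charts satisfy
$$\tilde\partial_a\Psi=\partial_a\Psi+d\,\alpha(a)\Psi+(a\otimes\alpha)\cdot\Psi,\tag{2.2}$$
where the dot is the natural action of $\mathfrak{gl}(V)$.

To see this, note that $u\in V$ corresponds to $u+\alpha(u)y_0\in\ker\tilde\theta$. To first order in $\tau$, the point $y=y_0+\tau(a+\alpha(a)y_0)$ equals $(1+\tau\alpha(a))(y_0+\tau a)$, and $u+\alpha(u)y_0\equiv u-\tau\alpha(u)a$ modulo $y$.

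If $\mathbf C$ is everywhere Hermitian, then $(g,J)$ can locally be chosen smooth. Indeed, the product map
$$\mathbb P(S^2V^*)\times\mathbb P(\operatorname{End}V)\to\mathbb P(S^3V^*\otimes V)$$
is proper, and $[\mathbf C]$ has exactly one preimage. The map is an immersion there, because $\dot g(u,u)Ju+g(u,u)\dot Ju=0$ forces $\dot J\in\mathbb RJ$ and $\dot g\in\mathbb Rg$.

The tensors $g$ and $J$ have degrees $-1$ and $0$. Fix a volume form $\mathrm{vol}$ on $M$ and compute $\det g_y$ relative to $\iota_y\mathrm{vol}$. Then $\vartheta$ is a function of $y$ of degree $1$, well defined up to a positive function on $M$. Hence $B$ has degree $2$, and by (2.2) the equation $(\partial_uB)(u,u)=0$ does not depend on the chart. So condition (2) of Theorem A may be tested in any chart.

**Lemma 2.1.** *Suppose that, in some chart, $g$ is constant and $B$ is a symmetric Killing tensor. Then in that chart*
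$$\mathbf T\text{ is polynomial of degree}\le2,\qquad(\partial_u^2\mathbf T)u=0,\qquad g((\partial_u\mathbf T)u,u)=0.\tag{2.3}$$

*Proof.* The last identity is the Killing equation. Polarizing it gives $(\partial_aB)(u,u)+2(\partial_uB)(u,a)=0$. Applying $\partial_u$ gives $(\partial_u^2B)(u,a)=0$. Polarizing this and applying $\partial_u$ again gives $\partial_u^3B=0$. ∎

### 2.2. Moving frames

Let $e_0,e_1,\dots,e_m$ be a frame with dual coframe $\theta,\omega^i$. Parametrize paths by $\theta(\dot\gamma)=1$ and write $\dot\gamma=e_0+v^ie_i$. The paths are then integral curves of a vector field
$$X=e_0+v^ie_i+F^i(x,v)\,\partial_{v^i}.$$
From now on $F$ denotes this function and $DF$ its Jacobian in $v$.

In frame components, $\Gamma$ changes by a quadratic polynomial, and $F^i=\Gamma^i(1,v)-v^i\Gamma^0(1,v)$. So in the chart $\{\theta=1\}$, the curvature is again the trace-free part of $\frac16\partial_u^3F$.

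Define $\lambda$, $\nu$, $K$, $E$ by
$$[e_0,e_j]+v^i[e_i,e_j]=\lambda_je_0+\nu^i_je_i,\qquad K=\nu-v\otimes\lambda,\qquad E^i_j=e_j(F^i)+F^i\lambda_j.$$
The condition $[X,\,Y^ie_i+U^i\partial_{v^i}]\equiv0$ modulo $X$ reads
$$\dot Y+KY=U,\qquad \dot U=DF\,U+EY.$$
Eliminating $U$ and using (2.1), we get $\mathbf T=\Phi_\circ$ with
$$\Phi=-E+\tfrac12X(DF+K)-DF\,K-\tfrac14(DF-K)^2.\tag{2.4}$$

**Lemma 2.2.** *If $\mathbf C$ is independent of $v$, then $F$ is a polynomial in $v$ of degree at most three. Its cubic part is $G=\mathbf C(v)+q(v)v$ for a quadratic form $q$.*

*Proof.* Write $\frac16\partial_u^3F=\mathbf C(u)+\psi(u)u$, where $\psi$ is a quadratic form depending on $v$. At a fixed $v$, the quartic $P(u)=\frac1{24}\partial_u^4F$ satisfies $dP_u(a)=(\partial_a\psi)(u)\,u$. Taking $a=u$ shows that $P(u)=\chi(u)u$ for a cubic $\chi$. Then $\chi(u)a\in\mathbb Ru$ for all $a$, so $P=0$. ∎

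In this situation $\Phi$ is a polynomial in $v$ of degree at most four. Subscripts will denote homogeneous parts in $v$. Put
$$A=DG,\qquad \ell=-d\theta(v,\cdot)|_V,\qquad K_2=-v\otimes\ell.$$
Then
$$\Phi_4=-G\otimes\ell+\tfrac12\partial_G(A+K_2)-\tfrac34AK_2+\tfrac14K_2A-\tfrac14A^2.\tag{2.5}$$
We have $Av=3G$, $(\partial_GA)v=2AG$, $K_2v=0$ and $(\partial_GK_2)v=-K_2G$. Therefore
$$\Phi_4v=\tfrac14\big(AG-\ell(G)v\big).\tag{2.6}$$

## 3. The invariants of chains

Let $(H,J)$ be a (para-)CR structure with contact form $\theta$ and Reeb field $e_0$. Define the Levi metric $g$ by $d\theta=2g(J\cdot,\cdot)$ on $H$, and set $g(e_0,\cdot)=0$.

We use the following known facts about the Fefferman metric. See [F, BDS, L, G, CG] for CR structures and [HSSTZ, MFMZ] for para-CR structures.

> Locally there is a 1-form $\sigma$ on $M$ such that the metric $\tilde g=g+2\theta\,(ds+\sigma)$ on $M\times\mathbb R$ has these properties. The chains are the projections of the null geodesics not orthogonal to $\partial_s$. The Weyl tensor $W$ satisfies $\iota_{\partial_s}W=0$. Finally, $W=0$ if and only if the structure is locally flat.

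Constant factors in the various conventions are absorbed by rescaling $s$, $\sigma$ and $\tilde g$. Since $\partial_s$ is a Killing field, $W$ descends to an algebraic curvature tensor on $M$.

**Proposition 3.1.** *In a frame consisting of $e_0$ and a frame of $H$, the chains have*
$$F=g(v,v)Jv+(\text{a polynomial in $v$ of degree}\le2),\tag{3.1}$$
*and*
$$g(\mathbf T_yu_1,u_2)=W(u_1,y,y,u_2)\qquad(\theta(y)=1,\ u_1,u_2\in H).\tag{3.2}$$

*Proof.* Normalize the tangent $\xi$ of a null geodesic by $\tilde g(\xi,\partial_s)=1$. This gives an affine parameter. If $\xi$ projects to $y=e_0+v$, then its dual covector is
$$\Theta=ds+\sigma+v_i\omega^i-\tfrac12g(v,v)\theta.$$
Here we use a frame in which $g$ is constant; other frames of $H$ change $F$ only by terms of degree at most two. The geodesic flow on the null cone lies in the kernel of the restricted symplectic form, so $\iota_Xd\Theta=0$. Evaluating on $e_j$ gives
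$$F_j=\tfrac12g(v,v)\,d\theta(v,e_j)-v_i\,d\omega^i(y,e_j)-d\sigma(y,e_j).$$
This is (3.1).

A variation through chains lifts to a variation through null geodesics, whose Jacobi field has constant inner product with $\xi$. Subtracting a constant multiple of the Jacobi field $\partial_s$ makes it orthogonal to $\xi$. The projection identifies $\xi^\perp/\mathbb R\xi$ isometrically with $T_xM/\mathbb Ry\cong(H,g)$.

Thus the linearized chain equation is the Jacobi equation $\nabla_\xi^2Y+R(Y,\xi)\xi=0$ on $\xi^\perp/\mathbb R\xi$. In a parallel frame, (2.1) gives $\Phi=R(\cdot,\xi)\xi$. On this quotient the Ricci terms contribute a scalar and the Weyl term is trace-free. This proves (3.2). ∎

**Necessity in Theorems A and B.** By (3.1), $\mathbf C$ is Hermitian and constant in the chart $\{\theta=1\}$. By (3.2), $B$ is symmetric and $B_{y+\tau u}(u,u)$ is independent of $\tau$. So $B$ is a Killing tensor.

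If $n=1$, the quartic is a nonzero multiple of $g(u,u)^2$. In a complex null basis $e_\pm$, trace-freeness gives $B_{+-}=0$. The Killing equations then say $\partial_\pm B_{++}=\partial_\pm B_{--}=0$, so $\mathbf T$ is constant. ∎

## 4. A Schur lemma

**Proposition 4.1.** *Let $m=2n\ge4$ and let $\mathbf C$ be everywhere Hermitian. Then $\vartheta(y)=\theta(y)$ for a 1-form $\theta$ on $M$. In the charts $\{\theta=1\}$, both $g$ and $J$ are constant on each fibre.*

*Proof.* Work in one fibre and in any affine chart. The main point is to find a 1-form $\alpha$ on the chart such that
$$(\partial_ag)(u,u)=\alpha(a)g(u,u)+2\alpha(u)g(a,u),\qquad(\partial_aJ)u=\alpha(u)Ja-\alpha(Ju)a.\tag{4.1}$$

Write $\frac16\partial_u^3F=g(u,u)Ju+\psi(u)u$. Fix a point of the chart, complexify $V$, and put
$$r=g(u,u),\qquad h_a(u)=(\partial_ag)(u,u),\qquad k_a=\partial_a\psi,\qquad j_a=\partial_aJ.$$
The quartic $P(u)=\frac1{24}\partial_u^4F$ satisfies
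$$dP_u(a)=h_a(u)Ju+k_a(u)u+r\,j_au.\tag{4.2}$$
In particular,
$$4P(u)=h_u(u)Ju+k_u(u)u+r\,j_uu.\tag{4.3}$$

*Step 1: $P$ vanishes on the null cone.* Let $u$ be null and not an eigenvector of $J$. Such vectors are dense in the irreducible cone $r=0$. The plane $\Pi=\langle u,Ju\rangle$ is a proper subspace of $u^\perp$.

For $a\in u^\perp$, equation (4.2) gives $dP_u(a)\in\Pi$. Differentiating (4.3) in the direction $a$ therefore gives
$$h_u(u)Ja+k_u(u)a\in\Pi.$$
If $h_u(u)\ne0$, then $J$ preserves $u^\perp$, so $u$ is an eigenvector, a contradiction. Hence $h_u(u)=0$, and then $k_u(u)=0$.

So $P$ vanishes on the cone, and $dP_u$ vanishes on its tangent space $u^\perp$. By (4.2), $h_a(u)=k_a(u)=0$ for all $a\in u^\perp$.

*Step 2: the form of $h$ and $k$.* Write $h_a(u)=g(a,\eta(u))$ with $\eta$ quadratic. By Step 1, in orthonormal coordinates $r$ divides every $u_i\eta_j-u_j\eta_i$.

Since $m\ge4$, the ideal $(r,u_1)$ is prime. It contains $u_2\eta_1$, so $\eta_1\equiv2\beta(u)u_1$ modulo $r$ for a linear form $\beta$. Then $r$ divides $u_1(\eta_j-2\beta(u)u_j)$, and hence divides $\eta_j-2\beta(u)u_j$, for every $j$. The same argument applies to $k$. Thus there are covectors $\alpha,\beta,\hat\alpha,\hat\beta$ with
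$$h_a(u)=\alpha(a)r+2\beta(u)g(a,u),\qquad k_a(u)=\hat\alpha(a)r+2\hat\beta(u)g(a,u).$$

*Step 3: proof of (4.1).* The polynomial $P-r(\beta(u)Ju+\hat\beta(u)u)$ and its differential both vanish on the cone. So it equals $\frac14r^2e$ for some vector $e$. Substituting in (4.2) and dividing by $r$ gives
$$j_au=(\beta-\alpha)(a)Ju+(\hat\beta-\hat\alpha)(a)u+\beta(u)Ja+\hat\beta(u)a+g(a,u)e.$$
The identity $g(Ju,u)=0$ holds throughout the chart, so $(\partial_ag)(Ju,u)+g(j_au,u)=0$. This becomes
$$(\hat\beta-\hat\alpha)(a)\,r+g(a,u)\big(\beta(Ju)+\hat\beta(u)+g(e,u)\big)=0.$$
Since $r$ is irreducible, both summands vanish. Hence
$$j_au=\big[\beta(u)Ja-\beta(Ju)a\big]+\big[(\beta-\alpha)(a)Ju+g(a,u)e-g(e,u)a\big].$$

As operators on $u$, both $j_a$ and the first bracket anticommute with $J$. So the second bracket exchanges the two eigenspaces of $J$. These eigenspaces are isotropic and have dimension $n\ge2$.

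Take $a,u$ linearly independent in one eigenspace. The second bracket then lies in that same eigenspace, so it is zero. This gives $(\beta-\alpha)(a)=g(e,u)=0$. Using both eigenspaces, we get $\beta=\alpha$ and $e=0$, which proves (4.1). Taking the trace of its first equation gives
$$\alpha=\tfrac1{m+2}\,d\log|\det g|=-d\log\vartheta.$$
In particular, $\alpha$ is real and smooth.

*Step 4: $\vartheta$ is linear.* Fix $y_0$ with $\vartheta(y_0)=1$, and use the chart given by the covector $d\vartheta_{y_0}$. In this chart $\alpha$ vanishes at $y_0$. Let $s=-\operatorname{Hess}\vartheta$ at $y_0$. Differentiating (4.1) there gives
$$(\partial_b\partial_ag)(u,u)=s(a,b)r+2s(b,u)g(a,u),\qquad(\partial_b\partial_aJ)u=s(b,u)Ja-s(b,Ju)a.$$
Both expressions must be symmetric in $a,b$.

From the first, $s(\cdot,u)$ is proportional to $g(\cdot,u)$ for every $u$, so $s=\kappa g$. In the second, take $a,b$ non-null with $b\perp a,Ja$, and take $u=b$. This gives $\kappa\,g(b,b)Ja=0$, so $s=0$.

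By homogeneity, the full Hessian of $\vartheta$ vanishes at $y_0$. Since $y_0$ was arbitrary, $\vartheta$ is linear on each fibre. Its fibre derivative is a smooth 1-form $\theta$ on $M$. In the chart $\{\theta=1\}$ we have $\alpha=0$, and (4.1) says that $g$ and $J$ are constant. ∎

## 5. Reconstruction from the torsion

**Proposition 5.1.** *Let $n\ge1$ and let $\theta$ be a nowhere vanishing 1-form. Suppose that, in the charts $\{\theta=1\}$, the curvature is Hermitian and constant on each fibre, and the torsion satisfies (2.3). Then $(\ker\theta,J)$ is a (para-)CR structure and the paths are its chains.*

*Proof.* Now $g$ and $J$ are tensors on $H=\ker\theta$. Choose the frame $e_1,\dots,e_m$ so that their components are constant. Put
$$r=g(v,v),\qquad w=Jv.$$
Then $Jw=\epsilon v$, $g(v,w)=0$ and $g(w,w)=-\epsilon r$. We identify vectors with covectors using $g$.

All identities below are polynomial in $v$. So they hold for every $v$, and in using them we may assume $r\ne0$. Then $v$ and $w$ are independent. By (2.3), $\Phi_4$ and $\Phi_3$ are scalar matrices.

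### Step 1: the contact condition

By Lemma 2.2, $G=rw+qv$. Modulo $v$ we have $AG=\partial_GG\equiv4qrw$. Since $\Phi_4$ is scalar, (2.6) gives $q=0$. Therefore
$$A=2w\otimes v+rJ,\qquad A^2=2r(\epsilon\,v\otimes v-w\otimes w)+\epsilon r^2I.$$
Put $\delta=\ell+2g(w,\cdot)$. From (2.6) and (2.5),
$$\Phi_4v=-\tfrac14\big(\epsilon r^2+r\delta(w)\big)v,\qquad \Phi_4u\equiv-\tfrac14\epsilon r^2u+\tfrac34r\,\delta(u)w\pmod v.$$
Hence $3\delta(u)w+\delta(w)u\equiv0$ modulo $v$, for all $u$. Taking $u=w$ gives $\delta(w)=0$, and then $\delta=0$. Thus
$$d\theta=2g(J\cdot,\cdot)\quad\text{on }H.$$
So $\theta$ is a contact form, and the eigenbundles of $J$ are isotropic for $d\theta$.

From now on let $e_0$ be the Reeb field. Then $\lambda=-2w$ and $K_2=2v\otimes w$. Set
$$Z=A-K_2=2(w\otimes v-v\otimes w)+rJ.$$
Note that $Zv=3rw$ and $Zw=3\epsilon rv$.

### Step 2: the linearized torsion

Let a prime denote $\partial_w$, so that $v'=w$, $w'=\epsilon v$ and $r'=0$. Let $f$ be a $V$-valued homogeneous polynomial of degree $k\le2$ in $v$, with coefficients depending on $x$. Put
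$$a=g(f,v),\qquad b=g(f,w).$$

Adding $f$ to $F$ changes (2.4) by a polynomial of degree at most $k+1$. Terms that contain $x$-derivatives of $f$, are quadratic in $f$, or involve the lower-order parts of $F$ or $K$ have degree at most $k$. So the part of degree $k+1$ is
$$
\begin{aligned}
\mathcal Lf&=2f\otimes w+\tfrac12\partial_f(A+K_2)+\tfrac r2(Df)'-Df\,K_2-\tfrac14(Z\,Df+Df\,Z)\\
&=(3-2k)f\otimes w+w\otimes f+Jf\otimes v+v\otimes Jf+aJ+\tfrac r2(Df)'-\tfrac14(Z\,Df+Df\,Z).
\end{aligned}
$$
We have $Df\,v=kf$, $Df\,w=f'$, $(Df)'v=(k-1)f'$ and $(Df)'w=f''-\epsilon kf$. These give
$$(\mathcal Lf)v=\big(2-\tfrac k2\big)aw+\big(\tfrac k2-1\big)bv+\big(1-\tfrac k4\big)rJf+\tfrac{2k-5}4\,rf',\tag{5.1}$$
$$(\mathcal Lf)w=\big(b-\tfrac12g(f',v)\big)w+\tfrac12g(f',w)v+\tfrac r2f''-\tfrac r4Jf'+\tfrac34(k-4)\epsilon rf,\tag{5.2}$$
$$\operatorname{tr}\mathcal Lf=(2-k)b-g(f',v)+\tfrac r2(\operatorname{tr}Df)'-\tfrac r2\operatorname{tr}(J\,Df).\tag{5.3}$$

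### Step 3: integrability of $J$

Let $\mu(e_i,e_j)$ be the $H$-component of $[e_i,e_j]$, and put $\mu_v=\mu(v,\cdot)$. Then $K_1=\mu_v$. Write the quadratic part of $F$ as $f=S(v,v)$ with $S$ symmetric. By (2.4),
$$\Phi_3=\mathcal Lf+\mathcal M\mu,\qquad\mathcal M\mu=\tfrac r2\mu_w-A\mu_v+\tfrac14(Z\mu_v+\mu_vZ).$$

The pairs $(S,\mu)$ for which this expression is a scalar matrix form a vector space invariant under the group $\exp(\mathbb RJ)$. On bilinear maps $V\times V\to V$, the generator acts semisimply with eigenvalues $\pm\sqrt\epsilon$ and $\pm3\sqrt\epsilon$. The last two eigenspaces together consist of the maps that anticommute with $J$ in each argument.

We may therefore replace $S$ and $\mu$ by these antilinear components. For them, $f'=-2Jf$, $\mu_vv=\mu_vw=0$ and $\mu_w=\mu_vJ=-J\mu_v$. It follows that
$$(\mathcal Lf)v=aw+rJf,\qquad\mathcal M\mu=-\tfrac12\big(3rJ+3w\otimes v+v\otimes w\big)\mu_v.$$

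So $aw+rJf$ is proportional to $v$. Pairing with $w$ gives $a=0$, and hence $Jf(v)\in\mathbb Rv$. Since $f(Jv)=\epsilon f(v)$, we also have $Jf(v)\in\mathbb Rw$. Thus the antilinear component of $S$ is zero.

Now $\mathcal M\mu$ is scalar and annihilates $v$, so it vanishes. The operator $3rJ+3w\otimes v+v\otimes w$ is invertible: it sends $v$ to $6rw$, sends $w$ to $2\epsilon rv$, and equals $3rJ$ on $\langle v,w\rangle^\perp$. Hence the antilinear component of $\mu$ is zero.

By Step 1, the bracket of two sections of one eigenbundle of $J$ lies in $H\otimes\mathbb C$. Its component in the other eigenbundle is given by the antilinear part of $\mu$. So both eigenbundles are involutive, and $(H,J)$ is a (para-)CR structure.

### Step 4: comparison with the chains

Let $\hat F$ and $\hat{\mathbf T}$ belong to the chains of $(H,J)$, in the same frame. By Step 1 and (3.1), $F-\hat F$ has degree at most two. By §3 and Lemma 2.1, $\hat{\mathbf T}$ also satisfies (2.3).

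Suppose that $F\ne\hat F$. Let $f$ be the highest homogeneous part of $F-\hat F$ that is not identically zero, and let $k$ be its degree. The part of $\mathbf T-\hat{\mathbf T}$ of degree $k+1$ is $(\mathcal Lf)_\circ$. We show in each case that $f=0$.

**Case $k=2$.** By (2.3), $\mathcal Lf=\tau I$ for a scalar $\tau$. Differentiating $a$ and $b$ gives
$$g(f',v)=a'-b,\qquad g(f',w)=b'-\epsilon a,$$
$$g(f'',v)=a''-2b'+\epsilon a,\qquad g(f'',w)=b''-2\epsilon a'+\epsilon b.$$
Pair (5.1) with $v$ and with $w$, do the same with (5.2), and multiply by $4/r$. The results are
$$-a'-b=4\tau,\qquad b'+5\epsilon a=0,$$
$$2a''-b'-7\epsilon a=0,\qquad 2b''-\epsilon a'-11\epsilon b=-4\epsilon\tau.$$
The second and third equations give $a''=\epsilon a$. The first, second and fourth give $a'+b=0$, so $a''=-b'=5\epsilon a$. Hence $a=b=\tau=0$, and (5.1) gives $f'=2Jf$.

Write $f=S(v,v)$ with $S$ symmetric. Then $S(v,Jv)=JS(v,v)$, which polarizes to
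$$S(u,Jv)+S(Ju,v)=2JS(u,v).$$
Replacing $u$ by $Ju$ shows that $S(Ju,v)$ is symmetric in $u,v$. Hence $S$ commutes with $J$ in each argument.

Differentiating $a=0$ in a direction $u$ gives $g(f,u)+2g(S(v,u),v)=0$. Replacing $v$ by $Jv$ gives $g(f,u)-2g(S(v,u),v)=0$. So $f=0$.

**Case $k=1$.** By (2.3), $(\mathcal Lf)v=\tau v$ with $m\tau=\operatorname{tr}\mathcal Lf$. Write $f=Nv$ and $N=N_++N_-$, where $N_+$ commutes and $N_-$ anticommutes with $J$. Equation (5.1) becomes
$$\tfrac32aw-\tfrac12bv+\tfrac32rJN_-v=\tau v.$$
Pairing with $w$ gives $g(N_+v,v)+2g(N_-v,v)=0$. Replacing $v$ by $Jv$ changes the relative sign of the two terms. So both vanish, and $a=0$.

Then $JN_-$ is scalar. It also anticommutes with $J$, so it is zero. Thus $N$ is skew and commutes with $J$, and $\tau=-b/2$.

Now (5.3) gives $(m+4)b=r\operatorname{tr}(JN)$. Since $b=-g(JNv,v)$ and $JN$ is symmetric, we get
$$-(m+4)JN=\operatorname{tr}(JN)\,I.$$
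Taking traces gives $\operatorname{tr}(JN)=0$, so $N=0$.

**Case $k=0$.** By (2.3), (5.1) and (5.3),
$$0=g\big((\mathcal Lf)_\circ v,v\big)=-2\big(1+\tfrac1m\big)\,r\,g(f,Jv).$$
So $f=0$.

Each case is a contradiction. Therefore $F=\hat F$. ∎

## 6. Proofs of the main results

Necessity was proved in §3.

**Sufficiency in Theorem A.** By Proposition 4.1, $\mathbf C$ is constant in the charts $\{\theta=1\}$, where $\theta$ is the fibre derivative of $\vartheta$. In coordinates this is the 1-form stated in the theorem. Lemma 2.1 gives (2.3), and Proposition 5.1 completes the proof. ∎

**Sufficiency in Theorem B.** Put $\phi(u)=\det(u,\mathbf C(u))$.

We first show that the charts in condition (2) come from a smooth 1-form. Suppose that $\mathbf C$ is constant near $y$ in the chart $dt-\alpha$, where $dt(y)=1$ and $\alpha(y)=0$. Then (2.2) gives, in the chart $dt$,
$$\det\big(u,(\partial_u\mathbf C)(u)\big)=4\alpha(u)\phi(u).$$
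Since $\phi\ne0$, this linear equation determines $\alpha$ uniquely and smoothly. Hence there is a smooth 1-form $\theta$ on $M$ such that $\mathbf C$ and $\mathbf T$ are constant on each fibre in the charts $\{\theta=1\}$.

In particular (2.3) holds, Lemma 2.2 applies, and $\Phi_4$ is scalar. It remains to show that $\mathbf C$ is Hermitian.

Because $\mathbf C$ is trace-free, $\mathbf C(v)=\frac14(-\partial_2\phi,\partial_1\phi)$, and so $\partial_{\mathbf C}\phi=0$. Also $\phi(v)=\det(v,G)$. By (2.6),
$$4q\phi=\partial_G\phi=\det(v,AG)=0.$$
Thus $q=0$. It follows that $\operatorname{tr}A=0$ and $A^2=-(\det A)I$.

Write $\ell=c\det(v,\cdot)$, where $c$ is a function on $M$. Equations (2.6) and (2.5) give
$$\Phi_4v=-\big(\tfrac1{12}\det A+\tfrac14c\phi\big)v,\qquad\operatorname{tr}\Phi_4=\tfrac12(\det A+c\phi).$$
Since $\Phi_4$ is scalar, $\det A=-\frac32c\phi$. Equivalently,
$$\det\operatorname{Hess}\phi=-24c\,\phi.\tag{6.1}$$

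By condition (1), each complex root of $\phi$ has multiplicity $k\le3$. In suitable complex coordinates, $\phi=v_1^kv_2^{4-k}+O(v_1^{k+1})$. Then
$$\det\operatorname{Hess}\phi=-3k(4-k)\,v_1^{2k-2}v_2^{6-2k}+O(v_1^{2k-1}).$$
Comparing orders of vanishing in (6.1) gives $c\neq0$ and $2k-2=k$. So every root is double, and $\phi$ is plus or minus the square of a nondegenerate real quadratic form.

Choose $J$ skew for this form with $J^2=\pm I$. A suitable multiple $g$ of the form satisfies $\phi(u)=g(u,u)\det(u,Ju)$. A trace-free cubic map of the plane is determined by its quartic, so $\mathbf C(u)=g(u,u)Ju$. Proposition 5.1 now applies. ∎

**Proof of Corollary C.** If $\mathbf T=0$, then Theorem A applies. By (3.2), $W(u,y,y,u)=0$ for all $u$ and an open set of $y$, and hence for all $u,y$. So $W=0$ and the structure is flat. Example 7.2 gives the counterexample in dimension three. ∎

## 7. Sharpness

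**Example 7.1.** Let $(g,J)$ be constant. The system $\ddot z=g(\dot z,\dot z)J\dot z$ has constant Hermitian curvature. Its 1-form $\theta$ is a multiple of $dt$, which is not contact, so it is not a chain geometry. Thus the torsion condition cannot be dropped from either theorem.

**Example 7.2.** This example is suggested by the twistor lines of the Eguchi–Hanson metric. On $M=\mathbb R\times S^2$, with the unit round metric $g$ and its complex structure $J$, consider
$$\nabla_t\dot z=h\,J\dot z,\qquad h=\sqrt{1-|\dot z|^2},\qquad|\dot z|<1.$$
In an orthonormal frame, $F$ is $f=hJv$ plus a quadratic polynomial in $v$. Differentiating three times gives
$$\det(u,\mathbf C(u))=-\tfrac12h^{-5}\big(h^2|u|^2+g(u,v)^2\big)^2.$$
So $\mathbf C$ is Hermitian.

Put $w=Jv$. The linearized equation is $\nabla_t^2Y+R(Y,v)v=Df\,\nabla_tY$, where $R(\cdot,v)v=w\otimes w$ and $Df=hJ-h^{-1}w\otimes v$. The matrices $(Df)^2$ and $v\otimes v+w\otimes w$ are scalar, and $\nabla_tDf=v\otimes v-w\otimes w$. Hence
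$$\Phi=w\otimes w+\tfrac12\nabla_tDf-\tfrac14(Df)^2$$
is scalar, and $\mathbf T=0$.

By (3.1), the equations of chains are rational in the velocities in every chart. This system is not, so it is not a chain geometry. Thus Theorem A and Corollary C both fail in dimension three.

**Example 7.3.** The system $\ddot z_1=0$, $\ddot z_2=\dot z_1^3$ has $\mathbf T=0$ and constant curvature with quartic $u_1^4$. So condition (1) of Theorem B cannot be weakened to $\mathbf C\ne0$.

## References

[BDS] D. Burns, K. Diederich, S. Shnider, *Distinguished curves in pseudoconvex boundaries*, Duke Math. J. 44 (1977).

[CG] A. Čap, A. R. Gover, *CR-tractors and the Fefferman space*, Indiana Univ. Math. J. 57 (2008), 2519–2570.

[CZ] A. Čap, V. Žádník, *On the geometry of chains*, J. Differential Geom. 82 (2009), 1–33.

[CMMM] J.-H. Cheng, T. Marugame, V. S. Matveev, R. Montgomery, *Chains in CR geometry as geodesics of a Kropina metric*, Adv. Math. 350 (2019); arXiv:1806.01877.

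[D] J. Douglas, *The general geometry of paths*, Ann. of Math. 29 (1927–28).

[F] C. Fefferman, *Monge–Ampère equations, the Bergman kernel, and geometry of pseudoconvex domains*, Ann. of Math. 103 (1976).

[Fe] M. E. Fels, *The equivalence problem for systems of second-order ordinary differential equations*, Proc. London Math. Soc. 71 (1995).

[G] C. R. Graham, *On Sparling's characterization of Fefferman metrics*, Amer. J. Math. 109 (1987).

[HSSTZ] M. Hammerl, K. Sagerschnig, J. Šilhan, A. Taghavi-Chabert, V. Žádník, *A projective-to-conformal Fefferman-type construction*, SIGMA 13 (2017); arXiv:1510.03337.

[KM] W. Kryński, O. Makhmali, *A characterization of chains in dimension three*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 27 (2026), 167–199; arXiv:2303.08807.

[L] J. M. Lee, *The Fefferman metric and pseudohermitian invariants*, Trans. Amer. Math. Soc. 296 (1986).

[MFMZ] T. Ma, K. J. Flood, V. S. Matveev, V. Žádník, *Canonical curves and Kropina metrics in Lagrangian contact geometry*, Nonlinearity 37 (2024), 015007.

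[MS] O. Makhmali, K. Sagerschnig, *Parabolic quasi-contact cone structures with an infinitesimal symmetry*, arXiv:2302.02862.
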